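\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\top}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
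\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\bu}{\mathbf{u}}

\title{A short proof of consistency for nonparametric two-sample testing\\ of low-rank random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two low-rank random graphs of different sizes can be compared through the maximum mean discrepancy between their spectral embeddings. The main theorem of Agterberg, Tang and Priebe says that, after a block-orthogonal alignment, this statistic is very close to its analogue computed from the edge probability matrices. We give a short proof based on the eigenvector equation, one alignment lemma and Taylor's formula. It uses neither row-wise eigenvector bounds nor chaining. It also lowers the required expected degree from $\gg\log^4 n$ to any constant multiple of $\log n$, a regime those authors left open.
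\end{abstract}

\section{Introduction}

When two networks have different vertex sets, their edges cannot be compared one by one. Under a latent position model one can ask instead whether their vertices were sampled from the same population. \citet{tang2017} tested this hypothesis by embedding each graph spectrally and applying the kernel statistic of \citet{gretton2012} to the two point clouds. Their main results concern dense graphs with positive, distinct eigenvalues. \citet{atp}, henceforth ATP, extended the theory to sparse graphs with negative and repeated eigenvalues.

If the expected degrees have order $N$, a typical embedded vertex has an error of order $N^{-1/2}$. Theorem 3.1 of ATP says that under the null hypothesis these errors change the statistic by only $o(1/N)$. Our contributions are as follows.
\begin{itemize}
\item We give a short proof of that theorem under both the null and the alternative (Theorem \ref{thm:main}). The only fact about random graphs that we quote is the standard bound on the spectral norm of the noise.
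\item The proof needs only $N\ge c_0\log n$ for some $c_0>0$, in place of $N\gg\log^4 n$.
\item With the same alignment matrices and a few more lines, we obtain the centering theorem of ATP and their result for denser graphs (Theorem \ref{thm:center} and Corollary \ref{cor:dense}).
\end{itemize}

The closest work is ATP itself, which contains the only earlier proof that we know. That proof rests on a row-wise expansion of the embedding, a concentration theorem for its Frobenius error, a chaining bound for an empirical process, and a perturbation analysis of individual eigenspaces. None of these is needed here. Section \ref{sec:previous} explains what replaces them and which ideas are borrowed.

Section \ref{sec:prelim} describes the model and the statistic, Section \ref{sec:results} states the results, and Section \ref{sec:discussion} concludes. The proofs are in Appendix \ref{sec:proofs}. Appendix \ref{sec:bounded} expands on a remark about the class of kernels.

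\medskip\noindent
\textbf{Notation:} The symbol $\|\cdot\|$ denotes the Euclidean, spectral or Hilbert space norm, as appropriate. For a matrix, $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|_{2,\infty}$ is the largest norm of a row. We fix $d=p+q$ and put $\bJ=\operatorname{diag}(\bI_p,-\bI_q)$. Limits are taken as $n\to\infty$, with $m=m(n)$. For a random quantity, $\xi_n=O(a_n)$ means that for every $k>0$ there is a constant $C_k$ such that $\|\xi_n\|\le C_ka_n$ with probability at least $1-n^{-k}$ for all large $n$. Such a bound holds eventually almost surely, by the Borel--Cantelli lemma. Polynomially many such bounds with common constants hold simultaneously. We use $o(\cdot)$ in the almost sure sense.

\section{Preliminaries}\label{sec:prelim}

We work with the generalized random dot product graph of \citet{rubin2022}.

\begin{definition}
Let $F_X$ be a compactly supported distribution on $\R^d$ such that $x\tp\bJ y\in[0,1]$ for all $x,y$ in its support, and let $\alpha_n\in(0,1]$. Let the rows $X_1,\dots,X_n$ of $\bX$ be i.i.d.\ from $F_X$, and put $\bP=\alpha_n\bX\bJ\bX\tp$. We write $(\bA,\bX)\sim GRDPG(F_X,n,\alpha_n)$ if $\bA$ is symmetric and, given $\bX$, the entries $\bA_{ij}$, $i\le j$, are independent Bernoulli$(\bP_{ij})$ variables.
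\end{definition}

The proofs also cover the convention that $\bA$ has zero diagonal. As in ATP, the model has rank exactly $d$; that is, $\Delta=\mathbb{E}X_1X_1\tp$ is invertible.

Let $\mathbb{O}(p,q)$ be the group of matrices with $\bQ\bJ\bQ\tp=\bJ$. It is closed under transposition. Its orthogonal members are the matrices $\operatorname{diag}(\bW_1,\bW_2)$ with orthogonal blocks of sizes $p$ and $q$, and are called \emph{block-orthogonal}. Write $F_X\circ\bQ$ for the law of $\bQ\tp X_1$.

\begin{definition}
We write $F_X\simeq F_Y$ if $F_X=F_Y\circ\bQ$ for some $\bQ\in\mathbb{O}(p,q)$.
\end{definition}

We observe two independent graphs, drawn from $GRDPG(F_X,n,\alpha_n)$ and $GRDPG(F_Y,m,\beta_m)$, with latent positions $\bX$ and $\bY$. The null hypothesis is $F_X\simeq F_Y$ and the alternative is $F_X\not\simeq F_Y$.

\begin{definition}
Let the diagonal matrix $\bL_\bA$ contain the $d$ eigenvalues of $\bA$ of largest modulus, with the positive ones first, and let $\bU_\bA$ contain corresponding orthonormal eigenvectors. The \emph{adjacency spectral embedding} is $\hat\bX=\bU_\bA|\bL_\bA|^{1/2}$. The same construction applied to $\bP$ gives $\tilde\bX=\bU_\bP|\bL_\bP|^{1/2}$. The matrices $\hat\bY$ and $\tilde\bY$ are defined likewise from the second graph.
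\end{definition}

We take $\tilde\bX$ to be a function of $\bP$. Another choice of eigenvectors multiplies it on the right by a block-orthogonal matrix, which does not affect our statements.

\subsection{The Kernel Statistic}

Let $\kappa$ be a symmetric positive definite kernel on $\R^d$, with reproducing kernel Hilbert space $\cH$ and feature map $\Phi(x)=\kappa(\cdot,x)$. The kernel is \emph{radial} if $\kappa(\bW x,\bW y)=\kappa(x,y)$ for all orthogonal $\bW$. It is \emph{characteristic} if $\mu[F]=\int\Phi\,dF$ defines an injective map from the probability distributions on $\R^d$ into $\cH$.

\begin{remark}\label{rem:bounded}
A characteristic kernel is bounded. This is part of the definition in \citet{sfl2011}, which ATP cite, and it is also forced by their requirement that $\mu[F]$ exist for every $F$. Appendix \ref{sec:bounded} verifies this. It also shows that the theorem of ATP would remain true if unbounded kernels were admitted.
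\end{remark}

For matrices with rows $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$, the statistic of \citet{gretton2012} is
\[
U_{n,m}(\bX,\bY)=\frac{1}{n(n-1)}\sum_{i\ne j}\kappa(X_i,X_j)-\frac{2}{nm}\sum_{i,k}\kappa(X_i,Y_k)+\frac1{m(m-1)}\sum_{k\ne l}\kappa(Y_k,Y_l).
\]

\section{Consistency of the Test Statistic}\label{sec:results}

Our first assumption is Assumption 1 of ATP. The second is weaker than their Assumption 2a.

\begin{assumption}\label{a:kernel}
The kernel $\kappa$ is radial, characteristic, and of class $C^2$ on $\R^d\times\R^d$.
\end{assumption}

\begin{assumption}\label{a:sparse}
We have $m\asymp n$, and $N:=\min(n\alpha_n,m\beta_m)\ge c_0\log n$ for some constant $c_0>0$.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:kernel} and \ref{a:sparse}, there are sequences of block-orthogonal matrices $\hat\bW_n$ and $\bW_n$ such that
\[
\Gamma_n:=U_{n,m}\bigg(\frac{\hat\bX\hat\bW_n}{\sqrt{\alpha_n}},\frac{\hat\bY}{\sqrt{\beta_m}}\bigg)-U_{n,m}\bigg(\frac{\tilde\bX\bW_n}{\sqrt{\alpha_n}},\frac{\tilde\bY}{\sqrt{\beta_m}}\bigg)
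\]
has the following properties almost surely.
\begin{enumerate}
\item[(i)] If $F_X\simeq F_Y$, then $N\Gamma_n\to0$.
\item[(ii)] Under either hypothesis, $N\Gamma_n/\sqrt{\log n}$ is bounded.
\end{enumerate}
\end{theorem}

ATP assume in addition that $m\beta_m/(m\beta_m+n\alpha_n)$ has a limit in $(0,1)$. In that case $m\beta_m+n\alpha_n\asymp N$, so Theorem \ref{thm:main} gives both assertions of their Theorem 3.1: almost surely,
\[
(m\beta_m+n\alpha_n)|\Gamma_n|\to0\quad\text{if }F_X\simeq F_Y,
\qquad
\frac{m\beta_m+n\alpha_n}{\log n}|\Gamma_n|\to0\quad\text{if }F_X\not\simeq F_Y.
\]
The next result, their Theorem 3.2, shows that the same alignment separates the two hypotheses.

\begin{theorem}\label{thm:center}
In the setting of Theorem \ref{thm:main} there are $\bQ_X,\bQ_Y\in\mathbb{O}(p,q)$, depending only on $F_X$, $F_Y$ and $(p,q)$, such that
\[
U_{n,m}\bigg(\frac{\tilde\bX\bW_n}{\sqrt{\alpha_n}},\frac{\tilde\bY}{\sqrt{\beta_m}}\bigg)=\big\|\mu[F_X\circ\bQ_X]-\mu[F_Y\circ\bQ_Y]\big\|^2+O\bigg(\sqrt{\frac{\log n}{n}}\bigg).
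\]
The first term on the right is zero if and only if $F_X\simeq F_Y$.
\end{theorem}

For denser graphs we recover the scaling of their Corollary 3.3. Here, and only here, we take two derivatives of the feature map, as their proof does. The Gaussian kernel is an example.

\begin{corollary}\label{cor:dense}
Suppose in addition that $\Phi:\R^d\to\cH$ is of class $C^2$ and that $N\gg\sqrt{n\log n}$. If $F_X\simeq F_Y$, then $(m+n)\Gamma_n\to0$ almost surely.
\end{corollary}

\subsection{Interpretation}

Apart from a negligible correction, the statistic is the squared norm of a signed sum of feature vectors. We expand this sum to first order in the errors of the embedded vertices.

The remainder is controlled by the mean squared error, which is $O(1/N)$. A few vertices may be embedded badly, but they do no harm because $\Phi$ is bounded. This is why no row-wise bound is needed.

The linear term requires cancellation. The eigenvector equation shows that the error matrix is small in every direction chosen without looking at the edges. For each graph, the linear term lies in a subspace of $\cH$ of dimension at most $nd$ that is determined by the latent positions. A union bound over an orthonormal basis therefore controls its norm, and no chaining is needed.

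\subsection{Relation to Previous Results}\label{sec:previous}

The comparison of two empirical mean embeddings by Taylor expansion is due to \citet{tang2017}, and ATP follow it. A related expansion for nondegenerate $U$-statistics appears in \citet{levin2019}. We keep this outline and change the estimates inside it.

ATP control the embedding through the row-wise theory of \citet{rubin2022}, which is the source of their $\log^4n$ condition. They add a limit theorem for the Frobenius error and a chaining argument (Theorem A.3 and Lemmas A.4 and A.5 in the current arXiv version). Lemma \ref{lem:embed} below replaces all three. The principle that eigenvector errors are small in a fixed direction is well known; see \citet{kx2016} and \citet{ccf2021}. The version we need follows from substituting the eigenvector equation into itself once.

To pass from $\tilde\bX$ to $\bX$, ATP perturb matrix square roots, eigenvalues and eigenspaces separately, building on \citet{atp2}. We take the population normalization \eqref{eq:normal} from the latter paper. After that, Lemma \ref{lem:align} aligns both $\tilde\bX$ with $\bX$ and $\hat\bX$ with $\tilde\bX$. Its device of dividing by eigenvalue differences goes back to \citet{dk1970}, and \citet{rubin2022} use it to separate the positive and negative parts of the spectrum.

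\section{Discussion}\label{sec:discussion}

The proof needs only two facts about the embedding error: its mean square is $O(1/N)$, and its averages against weights determined by the latent positions are much smaller than $N^{-1/2}$. It therefore applies to any other estimator that satisfies Lemma \ref{lem:embed}. We have not revisited the parts of ATP that estimate $\hat\bW_n$ by optimal transport or estimate the sparsity factors. For degrees below $\log n$ the spectral norm bound that we use can fail, and we make no claim in that range.

\appendix
\section{Proofs of Main Results}\label{sec:proofs}

We state three lemmas, deduce the results from them, and prove the lemmas in Section \ref{sec:lemmas}. Besides the inequalities of Hoeffding, Bernstein, McDiarmid and Weyl, we use two published facts.
\begin{itemize}
\item[(F1)] \citep[Theorem 5.2]{lr2015}. Let $\bA$ be the adjacency matrix of a graph on $n$ vertices with independent edges, each of probability at most $\alpha$, where $n\alpha\ge c_0\log n$. For every $k>0$ there is $C=C(k,c_0)$ such that $\|\bA-\mathbb{E}\bA\|\le C\sqrt{n\alpha}$ with probability at least $1-n^{-k}$.
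\item[(F2)] \citep[Lemma 4.34]{sc2008}. If the derivatives $\partial^2\kappa(x,y)/\partial x_s\partial y_s$, $1\le s\le d$, exist and are continuous, then $\Phi:\R^d\to\cH$ is continuously differentiable.
\end{itemize}

We begin by choosing coordinates. Diagonalize $\Delta^{1/2}\bJ\Delta^{1/2}=\bV\bD_0\bV\tp$, with the $p$ positive eigenvalues first, and set
\begin{equation}\label{eq:normal}
\bQ_X=\Delta^{-1/2}\bV|\bD_0|^{1/2},\qquad\text{so that}\qquad \bQ_X\bJ\bQ_X\tp=\bJ,\qquad\bQ_X\tp\Delta\bQ_X=|\bD_0|.
\end{equation}
Under the alternative, define $\bQ_Y$ in the same way. If $F_X=F_Y\circ\bQ$, take $\bQ_Y=\bQ\bQ_X$. Replacing $\bX$ and $\bY$ by $\bX\bQ_X$ and $\bY\bQ_Y$ changes neither the graphs nor the probability matrices. So we may assume that \emph{both second moment matrices are diagonal, and $F_X=F_Y$ exactly when the null hypothesis holds}.

Put
\[
\delta=\sqrt{\frac{\log n}{n}},\qquad \eta=\frac1N+\sqrt{\frac{\log n}{nN}}.
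\]
Since $c_0\log n\le N\le n$, we have $N\eta\le1+\sqrt{\log n}$ and $N\eta^2\to0$.

The first lemma is deterministic.

\begin{lemma}\label{lem:align}
Let $\bD,\bD'$ be diagonal $d\times d$ matrices such that the diagonal entries of $\bJ\bD$ and $\bJ\bD'$ are at least $c>0$. Suppose that
\[
\|\bT\|\le C,\qquad\|\bD\bT-\bT\bD'\|\le\eps,\qquad\|\bT\tp\bJ\bT-\bJ\|\le\eps,
\]
where $\eps\le1$. Then $\|\bT-\bW\|\le C'\eps$ for some block-orthogonal $\bW$, where $C'$ depends only on $c$, $C$ and $d$.
\end{lemma}

The other two lemmas concern a single graph, and in them and their proofs $N$ stands for $n\alpha_n$. Their bounds only weaken when $N$ is decreased, and $m\asymp n$, so they apply to both graphs with the $N$ of Assumption \ref{a:sparse}. Write
\[
\bZ=\tilde\bX/\sqrt{\alpha_n},\qquad\hat\bZ=\hat\bX/\sqrt{\alpha_n},\qquad\bD=\bL_\bP/N,\qquad\hat\bD=\bL_\bA/N.
\]

\begin{lemma}\label{lem:pop}
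The diagonal entries of $\bJ\bD$ lie between two positive constants, except with probability smaller than any power of $1/n$. There is a block-orthogonal $\bW_X$, depending only on $\bX$, such that $\|\bZ\bW_X-\bX\|_{2,\infty}=O(\delta)$.
\end{lemma}

\begin{lemma}\label{lem:embed}
There is a block-orthogonal $\hat\bW_X$ such that $\bG=\hat\bZ\hat\bW_X-\bZ\bW_X$ has the following properties.
\begin{enumerate}
\item[(a)] $n^{-1}\|\bG\|_F^2=O(1/N)$.
\item[(b)] If $v_1,\dots,v_n\in\cH$ are functions of $\bX$ with $\max_i\|v_i\|=O(1)$, then $n^{-1}\sum_i\bG_{is}v_i=O(\eta)$ for each $s\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemmas \ref{lem:pop} and \ref{lem:embed} to both graphs, and set $\bW_n=\bW_X\bW_Y\tp$ and $\hat\bW_n=\hat\bW_X\hat\bW_Y\tp$. We pool the vertices of the two graphs. For $1\le i\le n+m$, let
\begin{itemize}
\item $x_i$ be the rows of $\bX$ followed by those of $\bY$;
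\item $z_i$ be the rows of $\tilde\bX\bW_X/\sqrt{\alpha_n}$ followed by those of $\tilde\bY\bW_Y/\sqrt{\beta_m}$;
\item $z_i+e_i$ be the rows of $\hat\bX\hat\bW_X/\sqrt{\alpha_n}$ followed by those of $\hat\bY\hat\bW_Y/\sqrt{\beta_m}$.
\end{itemize}
Since $\kappa$ is radial, $\Gamma_n$ is the change in $U_{n,m}$ when each $z_i$ moves to $z_i+e_i$. Put $w_i=1/n$ for $i\le n$ and $w_i=-1/m$ for $i>n$, so that $\sum_i|w_i|=2$. The lemmas and Cauchy--Schwarz give
\begin{equation}\label{eq:sizes}
\max_i\|z_i-x_i\|=O(\delta),\qquad\sum_i|w_i|\|e_i\|^2=O(1/N),\qquad\sum_i|w_i|\|e_i\|=O(N^{-1/2}).
\end{equation}
Fix a closed ball $B$ containing every point within distance $2$ of the two supports. By \eqref{eq:sizes} we may assume that $B$ contains the unit ball around each $z_i$. The map $\Phi$ is bounded, and it is $C^1$ by (F2). Treating $\|e\|\le1$ and $\|e\|>1$ separately, we get
\begin{equation}\label{eq:lip}
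\|\Phi(z+e)-\Phi(z)\|\le C\|e\|\qquad\text{for all }z\in B\text{ and \emph{all} }e\in\R^d.
\end{equation}

\medskip\noindent\emph{Step 1: the statistic as a squared norm.}
Let $g=\sum_iw_i\Phi(z_i)$ and $\hat g=\sum_iw_i\Phi(z_i+e_i)$. Expanding $\|g\|^2$ shows that the statistic at the points $z_i$ equals
\begin{equation}\label{eq:UV}
\|g\|^2-\frac{\sigma_X^2}{n-1}-\frac{\sigma_Y^2}{m-1},\qquad\text{where}\quad\sigma_X^2=\frac1n\sum_{i\le n}\|\Phi(z_i)\|^2-\Big\|\frac1n\sum_{i\le n}\Phi(z_i)\Big\|^2
\end{equation}
and $\sigma_Y^2$ is defined similarly. By \eqref{eq:sizes}, \eqref{eq:lip} and boundedness, moving the points changes $\sigma_X^2$ and $\sigma_Y^2$ by $O(N^{-1/2})$. Hence
\begin{equation}\label{eq:gamma}
\Gamma_n=2\langle g,\hat g-g\rangle+\|\hat g-g\|^2+O(n^{-1}N^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 2: the size of $g$.}
The function $g(x)=\sum_iw_i\kappa(x,z_i)$ is $C^2$. Let $h=\sup_{x\in B}\|\nabla^2g(x)\|$. Both $\|g\|$ and $h$ are $O(1)$. We show that they are small under the null.

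The variable $\|n^{-1}\sum_{i\le n}\Phi(x_i)-\mu[F_X]\|$ has second moment $O(1/n)$ and bounded differences $O(1/n)$, so it is $O(\delta)$ by McDiarmid's inequality. The same holds for the second sample. With \eqref{eq:sizes} and \eqref{eq:lip}, this gives
\begin{equation}\label{eq:g}
g=\mu[F_X]-\mu[F_Y]+O(\delta).
\end{equation}
Now suppose that $F_X=F_Y$, so that $\|g\|=O(\delta)$. The Hessian $\nabla_x^2\kappa$ is uniformly continuous on $B\times B$. Therefore
\[
\nabla^2g(x)=\sum_iw_i\nabla_x^2\kappa(x,x_i)+o(1)
\]
uniformly on $B$, and the sums on the right are equicontinuous in $x$. For fixed $x$ the sum has mean zero and is $O(\delta)$ by Hoeffding's inequality. Almost surely it tends to zero on a countable dense subset of $B$, and hence uniformly. Thus $h\to0$ under the null.

\medskip\noindent\emph{Step 3: Taylor expansion.}
Write $\hat g-g=\ell+r$, where
\[
\ell=\sum_iw_i\Phi'(z_i)e_i,\qquad r=\sum_iw_i\rho_i,\qquad\rho_i=\Phi(z_i+e_i)-\Phi(z_i)-\Phi'(z_i)e_i.
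\]
Lemma \ref{lem:embed}(b), applied to each graph and each coordinate $s$ with $v_i=\partial_s\Phi(z_i)$, gives $\|\ell\|=O(\eta)$.

By \eqref{eq:lip}, $\|\rho_i\|\le C\|e_i\|$ for every $i$. Given $\eps>0$, uniform continuity of $\Phi'$ on $B$ provides $t\in(0,1]$ such that $\|\rho_i\|\le\eps\|e_i\|$ whenever $\|e_i\|\le t$. So in all cases
\[
\|\rho_i\|\le\eps\|e_i\|+(C/t)\|e_i\|^2.
\]
Summing with \eqref{eq:sizes}, and letting first $n\to\infty$ and then $\eps\to0$, we find $\|r\|=o(N^{-1/2})$.

Finally, the reproducing property gives
\[
\langle g,\rho_i\rangle=g(z_i+e_i)-g(z_i)-\nabla g(z_i)\tp e_i.
\]
If $\|e_i\|\le1$, this is at most $h\|e_i\|^2$ in modulus, by Taylor's theorem. Otherwise it is at most $\|g\|\|\rho_i\|\le C\|g\|\|e_i\|^2$. Hence $\langle g,r\rangle=O\big((h+\|g\|)/N\big)$.

\medskip\noindent\emph{Step 4: conclusion.}
Insert these bounds into \eqref{eq:gamma}. Since $N\|\ell+r\|^2\to0$ and $N\eta\le1+\sqrt{\log n}$,
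\[
N\Gamma_n=O\big(\|g\|\sqrt{\log n}+h\big)+o(1).
\]
This proves (ii). Under the null, $\|g\|\sqrt{\log n}=O(\log n/\sqrt n)$ and $h\to0$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
By \eqref{eq:UV} and \eqref{eq:g}, the statistic equals $\|\mu[F_X]-\mu[F_Y]\|^2+O(\delta)$ in our coordinates. Since $\kappa$ is characteristic, the first term vanishes exactly when $F_X=F_Y$, which in these coordinates is the null hypothesis.
\end{proof}

\subsection{Proof of Corollary \ref{cor:dense}}

If $\Phi$ is $C^2$, then $\|\rho_i\|\le C\|e_i\|^2$. This follows from Taylor's theorem when $\|e_i\|\le1$ and from \eqref{eq:lip} otherwise. So $\|r\|=O(1/N)$ and $\|\hat g-g\|=O(\eta)$. Under the null, \eqref{eq:gamma} and \eqref{eq:g} give
\[
\Gamma_n=O(\delta\eta+\eta^2+n^{-1}N^{-1/2}).
\]
When $N\gg\sqrt{n\log n}$ we have $\eta=o(1/\sqrt{n\log n})$, so each term is $o(1/n)$.\qed

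\subsection{Proofs of the Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:align}]
The $(a,b)$ entry of $\bD\bT-\bT\bD'$ is $(\bD_{aa}-\bD'_{bb})\bT_{ab}$. If $a$ and $b$ lie in different blocks, the first factor has modulus at least $2c$. Thus $\bT=\bT_0+O(\eps)$, where $\bT_0$ is the block-diagonal part of $\bT$. Since $\bT_0$ commutes with $\bJ$,
\[
\bT_0\tp\bT_0=\bJ\bT_0\tp\bJ\bT_0=\bI+O(\eps).
\]
The singular values of each block are therefore $1+O(\eps)$. Replacing them by $1$ gives $\bW$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pop}]
By Hoeffding's inequality, $\bS:=\bX\tp\bX/n=\Delta+O(\delta)$. The nonzero eigenvalues of $\bP/N$ are those of $\bS^{1/2}\bJ\bS^{1/2}$, which is close to the diagonal matrix $\bJ\Delta$. This gives the first assertion.

The columns of $\bZ$ lie in the range of $\bX$, which has rank $d$, so $\bZ=\bX\bQ$ for some $\bQ$. The identities $\bZ\bJ\bZ\tp=\bX\bJ\bX\tp$, $\bZ\tp\bZ=n\bJ\bD$ and $\bP\bZ=N\bZ\bD$ become
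\[
\bQ\bJ\bQ\tp=\bJ,\qquad\bQ\tp\bS\bQ=\bJ\bD,\qquad\bJ\bS\bQ=\bQ\bD.
\]
The first gives $\bQ\tp\bJ\bQ=\bJ$, the second gives $\bQ=O(1)$, and the third then gives $(\bJ\Delta)\bQ-\bQ\bD=O(\delta)$. By Lemma \ref{lem:align}, $\bQ=\bW_X\tp+O(\delta)$ for a block-orthogonal $\bW_X$. The rows of $\bX$ are bounded, so the rows of $\bZ\bW_X-\bX=\bX(\bQ\bW_X-\bI)$ are uniformly $O(\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
Condition on $\bX$ and put $\bE=\bA-\bP$. Let $\bb\in\R^n$ denote any unit vector depending only on $\bX$. With constants that do not depend on $\bb$,
\begin{equation}\label{eq:noise}
\bE=O(\sqrt N),\qquad\bb\tp\bE\bZ=O(\sqrt{N\log n}).
\end{equation}
The first bound is (F1), since the diagonal of $\bE$ has norm at most $1$. For the second, let $\bu$ be a column of $\bZ$. Its entries are $O(1)$ by Lemma \ref{lem:pop}. Then $\bb\tp\bE\bu$ is a sum, over $i\le j$, of independent centered terms of size $O(1)$, with total variance at most $2\alpha_n\|\bu\|^2=O(N)$. Bernstein's inequality gives the bound because $\log n=O(N)$. (If $\bA$ has zero diagonal, the diagonal of $\bE$ contributes at most $\alpha_n\|\bu\|=O(\sqrt N)$.)

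By Weyl's inequality and Lemma \ref{lem:pop}, the diagonal entries of $\bJ\hat\bD$ also lie between two positive constants. Hence $\hat\bZ\tp\hat\bZ=n\bJ\hat\bD$, and both $\bZ$ and $\hat\bZ$ are $O(\sqrt n)$. Since $\bA=\alpha_n\bZ\bJ\bZ\tp+\bE$, the eigenvector equation $\bA\hat\bZ=N\hat\bZ\hat\bD$ reads
\begin{equation}\label{eq:eig}
\hat\bZ=\bZ\bT+\bR,\qquad\text{where}\quad\bT=n^{-1}\bJ\bZ\tp\hat\bZ\hat\bD^{-1},\quad\bR=N^{-1}\bE\hat\bZ\hat\bD^{-1}.
\end{equation}
Here $\bT=O(1)$ and $\bR=O(\sqrt{n/N})$. Substituting \eqref{eq:eig} into the formula for $\bR$ and using \eqref{eq:noise}, we obtain the key estimate
\begin{equation}\label{eq:key}
\bb\tp\bR=N^{-1}\big(\bb\tp\bE\bZ\bT+\bb\tp\bE\bR\big)\hat\bD^{-1}=O\bigg(\frac{\sqrt{N\log n}+\sqrt n}{N}\bigg)=O(\sqrt n\,\eta).
\end{equation}

Next we align. Taking for $\bb$ the normalized columns of $\bZ$ gives $n^{-1}\bZ\tp\bR=O(\eta)$. It follows that
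\[
n^{-1}\hat\bZ\tp\bR=n^{-1}\bT\tp\bZ\tp\bR+n^{-1}\bR\tp\bR=O(\eta).
\]
Multiply $\hat\bZ=\bZ\bT+\bR$ on the left by $n^{-1}\bZ\tp$, and then by $n^{-1}\hat\bZ\tp$. Since $n^{-1}\bZ\tp\hat\bZ=\bJ\bT\hat\bD$ by the definition of $\bT$, the results are
\[
\bJ\bT\hat\bD=\bJ\bD\bT+O(\eta),\qquad\hat\bD\bJ=\hat\bD\bT\tp\bJ\bT+O(\eta).
\]
Cancel $\bJ$ in the first equation and $\hat\bD$ in the second. Lemma \ref{lem:align} then gives $\bT=\bW+O(\eta)$ with $\bW$ block-orthogonal. Setting $\hat\bW_X=\bW\tp\bW_X$, we have
\[
\bG=\big(\bZ(\bT-\bW)+\bR\big)\hat\bW_X,\qquad\bZ(\bT-\bW)=O(\sqrt n\,\eta).
\]
Since $\eta=O(N^{-1/2})$ and $\bG$ has $d$ columns, this proves (a). With \eqref{eq:key} it also gives $\bb\tp\bG=O(\sqrt n\,\eta)$.

For (b), apply Gram--Schmidt to $v_1,\dots,v_n$ to get an orthonormal basis $(f_j)$ of their span. Let $\bb_j=(\langle f_j,v_i\rangle)_{i\le n}\in\R^n$. There are at most $n$ of these vectors and they depend only on $\bX$, so the last bound applies to all the $\bb_j/\|\bb_j\|$ simultaneously. By Parseval's identity, used twice,
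\[
\Big\|\sum_i\bG_{is}v_i\Big\|^2=\sum_j(\bb_j\tp\bG)_s^2=O(n\eta^2)\sum_j\|\bb_j\|^2=O(n\eta^2)\sum_i\|v_i\|^2=O(n^2\eta^2).\qedhere
\]
\end{proof}

\section{More on Remark \ref{rem:bounded}}\label{sec:bounded}

Suppose that $\mu[F](y)=\int\kappa(y,x)\,dF(x)$ defines an element of $\cH$ for every distribution $F$. For any sequence $(x_k)$, the pointwise sum $a\mapsto\sum_ka_k\kappa(\cdot,x_k)$ is then a linear map from $\ell^1$ to $\cH$. Its evaluation at each $y$ is continuous in $a$, because a sequence that is summable against all of $\ell^1$ is bounded. So the map has a closed graph and is bounded. Thus $\sup_k\|\Phi(x_k)\|<\infty$ for every sequence, and $\kappa$ is bounded.

The rest of this appendix is not needed for the results above. We show that if $N\gg\log n$, then Theorem \ref{thm:main} holds for every radial positive definite $C^2$ kernel, bounded or not. It suffices to show that $\|\hat\bZ\|_{2,\infty}=O(1)$ for each graph. Indeed, all points then lie eventually in a fixed ball. If $\chi$ is a smooth radial cutoff equal to $1$ on that ball, the bounded kernel $\chi(x)\kappa(x,y)\chi(y)$ gives the same statistics. Our proof applies to it, since that proof used the characteristic property only through boundedness.

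We use the leave-one-out method, as in \citet{afwz2020}. Let $N=n\alpha_n$, $\bU=\bU_\bA$ and $\tau=\|\bU\|_{2,\infty}\ge n^{-1/2}$. Let $\bE^{(i)}$ be $\bE$ with row and column $i$ set to zero, and let $\bU^{(i)}$ contain the $d$ leading eigenvectors of $\bP+\bE^{(i)}$. Write $\bU=\bU^{(i)}\bH+\bK$, with $\bK$ orthogonal to $\bU^{(i)}$. Project $\bA\bU=\bU\bL_\bA$ onto the orthogonal complement of $\bU^{(i)}$, where $\bP+\bE^{(i)}$ has norm $O(\sqrt N)$. This gives
\[
\|\bK\|=O(N^{-1})\,\|(\bE-\bE^{(i)})\bU\|=O(N^{-1})\big(\|\bE_{i\cdot}\bU\|+\sqrt N\tau\big).
\]
In particular $\bK=O(N^{-1/2})$, so $\bH^{-1}=O(1)$. Row $i$ of the eigenvector equation is
\[
\bU_{i\cdot}\bL_\bA=\bP_{i\cdot}\bU+\bE_{i\cdot}\bU,\qquad\text{with }\|\bP_{i\cdot}\|\le N/\sqrt n.
\]
It shows that $\bE_{i\cdot}\bU=O(N\tau)$. Hence $\bK=O(\tau)$ and $\|\bU^{(i)}\|_{2,\infty}=O(\tau)$. Given $\bX$, the row $\bE_{i\cdot}$ is independent of $\bU^{(i)}$, so Bernstein's inequality gives $\bE_{i\cdot}\bU^{(i)}=O(\tau\sqrt{N\log n})$. Also $\bE_{i\cdot}\bK=O(\tau\sqrt N)$. Returning to the row equation and maximizing over $i$, we find
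\[
\tau=O\big(n^{-1/2}+\tau\sqrt{\log n/N}\big).
\]
For $N\gg\log n$ this gives $\tau=O(n^{-1/2})$, and so $\|\hat\bZ\|_{2,\infty}=O(1)$.

\begin{thebibliography}{99}

\bibitem[Abbe et~al.(2020)]{afwz2020}
E.~Abbe, J.~Fan, K.~Wang and Y.~Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Annals of Statistics}, 48:1452--1474, 2020.

\bibitem[Agterberg et~al.(2020a)]{atp}
J.~Agterberg, M.~Tang and C.~E. Priebe. Nonparametric two-sample hypothesis testing for low-rank random graphs of differing sizes. arXiv:2012.09828, 2020.

\bibitem[Agterberg et~al.(2020b)]{atp2}
J.~Agterberg, M.~Tang and C.~E. Priebe. On two distinct sources of nonidentifiability in latent position random graph models. arXiv:2003.14250, 2020.

\bibitem[Chen et~al.(2021)]{ccf2021}
Y.~Chen, C.~Cheng and J.~Fan. Asymmetry helps: eigenvalue and eigenvector analyses of asymmetrically perturbed low-rank matrices. \emph{Annals of Statistics}, 49:435--458, 2021.

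\bibitem[Davis and Kahan(1970)]{dk1970}
C.~Davis and W.~M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM Journal on Numerical Analysis}, 7:1--46, 1970.

\bibitem[Gretton et~al.(2012)]{gretton2012}
A.~Gretton, K.~M. Borgwardt, M.~J. Rasch, B.~Sch\"olkopf and A.~Smola. A kernel two-sample test. \emph{Journal of Machine Learning Research}, 13:723--773, 2012.

\bibitem[Koltchinskii and Xia(2016)]{kx2016}
V.~Koltchinskii and D.~Xia. Perturbation of linear forms of singular vectors under Gaussian noise. In \emph{High Dimensional Probability VII}, 2016. arXiv:1506.02764.

\bibitem[Lei and Rinaldo(2015)]{lr2015}
J.~Lei and A.~Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Annals of Statistics}, 43:215--237, 2015.

\bibitem[Levin and Levina(2019)]{levin2019}
K.~Levin and E.~Levina. Bootstrapping networks with latent space structure. arXiv:1907.10821, 2019.

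\bibitem[Rubin-Delanchy et~al.(2022)]{rubin2022}
P.~Rubin-Delanchy, J.~Cape, M.~Tang and C.~E. Priebe. A statistical interpretation of spectral embedding: the generalised random dot product graph. \emph{Journal of the Royal Statistical Society, Series B}, 84:1446--1473, 2022.

\bibitem[Sriperumbudur et~al.(2011)]{sfl2011}
B.~K. Sriperumbudur, K.~Fukumizu and G.~R.~G. Lanckriet. Universality, characteristic kernels and RKHS embedding of measures. \emph{Journal of Machine Learning Research}, 12:2389--2410, 2011.

\bibitem[Steinwart and Christmann(2008)]{sc2008}
I.~Steinwart and A.~Christmann. \emph{Support Vector Machines}. Springer, 2008.

\bibitem[Tang et~al.(2017)]{tang2017}
M.~Tang, A.~Athreya, D.~L. Sussman, V.~Lyzinski and C.~E. Priebe. A nonparametric two-sample hypothesis testing problem for random graphs. \emph{Bernoulli}, 23:1599--1630, 2017.

\end{thebibliography}
\end{document}
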